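# Generic Exact Localizability and Near-Optimal Distributed LQR with Sparse Actuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized System Level Synthesis asks for controllers that confine each disturbance to a bounded region and remove it in finite time. Existing guarantees assume that such controllers exist, or obtain them from a local deadbeat gain or a fully actuated boundary. We determine when they exist. On networks of subexponential growth, for generic diagonal entries of the state matrix, exact localization with resources independent of network size is possible if and only if every state lies within a bounded number of steps downstream of an input. This criterion is valid on a graph family precisely when the family does not contain arbitrarily deep binary trees at bounded stretch. On a $d$-dimensional lattice with actuator spacing $\ell$, the least spatial footprint and memory horizon are both of order $\ell^d$, and the least immediate communication radius is of order $\ell$ up to a logarithm. Finally, after a random perturbation of size $\sigma$, exactly localized controllers come within $\varepsilon$ per node of centralized LQR with average radius and memory $O(\log(1/\sigma\varepsilon))$. No deadbeat assumption is needed.

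## 1 Introduction

A controller for a power grid, a building or a process network is much easier to design and run if each disturbance stays near its source. System Level Synthesis (SLS) imposes this directly on the closed-loop responses [2–4]. When the constraint is feasible, synthesis splits into small independent problems, and the controller needs only local communication and finite memory.

Feasibility is the difficult point. The usual way to contain a disturbance is to surround it with actuated nodes. If actuators are scattered, the disturbance passes between them, and any input sent after it spreads in turn. Zhou and Matias [1] proved that exactly localized LQR approaches the centralized cost exponentially fast, provided the plant has a uniformly local static deadbeat gain. They asked for weaker, verifiable conditions.

This leads to the question of the present paper: *which networks can be localized exactly, and how do the required communication, footprint and memory depend on the density of actuators?*

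For generic plants the answer is simple. It is enough that no state be far from an input. Scattered actuators can cancel the entire outgoing wave, because a large region contains more actuators than boundary nodes. The main work is to turn this count into a causal, finite response for every individual disturbance.

*Contributions.* First, we characterize generic localizability by a bounded-depth graph search, and we characterize the graph families on which this test is valid (Theorem 1). Only the diagonal of the state matrix has to be generic. The couplings and the input matrix are arbitrary.

Second, we determine the resources needed on sparsely actuated lattices (Theorem 2). Footprint and memory scale with the *volume* per actuator. Immediate communication scales with the *distance* between actuators, up to a logarithm.

Third, we remove the deadbeat assumption from the exact performance guarantee of [1], at the price of an arbitrarily small perturbation of the plant (Theorem 3 and Corollary 1).

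*Related work.* Wang, Matni and Doyle defined localizability as solvability of a linear system for a given plant and mask [2], and searched numerically for actuator sets that make it solvable [5]. Yu, Wang and Anderson assume that the boundary of each region is fully actuated [6]. The rank conditions in [7, 8] compare localized and global performance once feasibility is known. Decay of optimal gains and Gramians gives approximate locality [9, 10], without exact containment.

Theorem 1 is a local counterpart of Lin's structural controllability theorem [11]. Structured systems theory also treats disturbance decoupling for a prescribed output, and matrices that mix fixed and generic entries [12, 13]. Here a region of bounded size must be found around every source. Genericity for families with a fixed number of parameters, which covers translation-invariant plants, is studied in [14].

The closest idea we know is Gromov's theorem that a generic underdetermined differential operator has a local right inverse [15, §2.3.8], applied to control in [16]. Our tool is differentiation of a trajectory with respect to a plant parameter. The graph condition is a finite version of the tree characterization of supramenability [17]. The iteration behind Theorem 2 follows De Giorgi's scheme of shrinking regions. Theorem 3 uses the decay estimate and the truncate-and-repair construction of [1].

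*Notation.* We write $M[I,J]$ for a submatrix, $M_J$ for the columns in $J$, $e_i$ for a coordinate vector, and $[a]_+=\max\{a,0\}$. Positive constants $c,C$ may change between lines and never depend on network size.

## 2 Networked plants and localized responses

### 2.1 Plant

Let $\mathcal G$ be a graph with $N$ nodes, drawn from a family of bounded degree. Consider

$$x(t+1)=Ax(t)+Bu(t)+w(t),\qquad A=A_0+\operatorname{diag}(v).$$

The scalar states are indexed by $X$ and the scalar inputs by $U$. Elements of $X\sqcup U$ are called *coordinates*. Each coordinate sits at a node, and $\operatorname{dist}$ is the graph distance between the corresponding nodes.

**Assumption 1 (Locality).** Each node carries at most $d_{\rm blk}$ states and $d_{\rm blk}$ inputs. Entries of $A$ and $B$ vanish between coordinates at distance greater than $r_0\ge1$.

Assumption 1 is in force throughout. Let $\mathcal B(j,r)$ be the set of coordinates within distance $r$ of $j$, and let $b(r)$ be the largest size of such a set over the family. The family has *subexponential growth* if $b(r)=e^{o(r)}$.

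A property holds for *generic* $v$ if it holds outside the zero set of a nonzero polynomial. It then holds on an open set of full measure.

### 2.2 Responses and masks

A *response* to a source $j\in X$ is a sequence $\xi(t)=(x(t),u(t))$, $t\ge0$, with

$$x(0)=e_j,\qquad x(t+1)=Ax(t)+Bu(t).$$

It is column $j$ of the SLS response pair $(\Phi_x[t+1],\Phi_u[t+1])$.

Following [1], a mask $\theta=(\kappa,\bar\kappa,T)$ with $\kappa\le\bar\kappa$ specifies an immediate communication radius, a spatial footprint and a memory horizon. A response *obeys* $\theta$ if

$$\xi_c(t)=0\quad\text{unless}\quad t\le T\ \text{ and }\ \operatorname{dist}(c,j)\le\min\{\bar\kappa,\ \kappa+r_0t\}.$$

The mask is *feasible* if every source has a response obeying it. The standard SLS realization then gives an internally stabilizing controller whose filters have this support [3, 4]. The plant is *$(r,T)$-localizable* if $(r,r,T)$ is feasible.

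## 3 Generic localizability

Draw an arc from a coordinate $c$ to a state $i\ne c$ whenever the $(i,c)$ entry of $[A\ \ B]$ is nonzero. The arcs do not depend on $v$.

**Definition 1 (Accessibility).** The plant is *$\ell$-accessible* if every state is the end of a directed path of at most $\ell$ arcs that starts at an input.

**Definition 2 (Branching).** A graph family *branches* if there is an $L$ with the following property. For every $h$, the complete binary tree of depth $h$ maps into some graph of the family so that adjacent vertices land within distance $L$ and at most $L$ vertices land on any node.

A branching family has $2^h\le C\,b(Lh)$ for all $h$. Hence families of subexponential growth, including all lattices, do not branch.

**Theorem 1 (Criterion for generic localizability).**

(a) *If a plant is $(r,T)$-localizable for a set of $v$ of positive measure, then it is $(T+1)$-accessible.*

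(b) *Suppose the graph family does not branch. For all $\ell,r_0,d_{\rm blk}$ there are $r$ and $T$ such that every $\ell$-accessible plant on a graph of the family is $(r,T)$-localizable for generic $v$. The numbers $r,T$ do not depend on $N$, $A_0$ or $B$.*

(c) *Suppose the family branches. Then there are $r_0,d_{\rm blk}$ such that, for all $r,T$, some $1$-accessible plant on a graph of the family fails to be $(r,T)$-localizable for every $v$.*

The proof is in Appendix A.2. Differentiating a confined trajectory with respect to $v_i$ gives a confined trajectory forced at state $i$ alone. It follows that any state which can be moved by a confined trajectory can also be reached exactly by one. The remaining states must multiply exponentially with distance, which is impossible without branching.

Genericity cannot be dropped. On a long ring take $A=\frac12I$, and let $B$ have ones on the diagonal and $\frac14$ between neighbors. This plant can be driven to rest in one step with uniformly bounded gain. A localized response would require $e_j=Bu$ with $u$ supported on a short arc. But such a nonzero $Bu$ has at least two nonzero entries. By Theorem 1, almost every diagonal perturbation removes this obstruction.

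Two extensions are immediate.

- *Continuous time.* Applying the theorem to $A+\alpha I$ with $\alpha>0$ gives confined responses that are polynomials in $(z+\alpha)^{-1}$. They are stable responses of $\dot x=Ax+Bu+w$.
- *Output feedback.* Suppose the transposed pair formed from $A$ and a local sensor matrix is also $\ell$-accessible. The theorem gives localized finite estimator responses $\Psi=[\Psi_x\ \Psi_y]$. With $\Phi=[\Phi_x;\Phi_u]$, the matrix $\Phi[I\ 0]+[I;0]\Psi-\Phi(zI-A)\Psi$ is a localized finite output-feedback response, as in [3].

## 4 From actuator spacing to control architecture

Let $d\ge2$, and let $\mathcal G$ be a $d$-dimensional discrete torus whose side is a multiple of $\ell$. Each site has one state. The off-diagonal entries of $A_0$ are nonzero exactly between nearest neighbors, and are otherwise arbitrary. Each site of $\ell\mathbb Z^d$ has an input acting on that site alone. Thus $r_0=1$, and the actuator density is $\ell^{-d}$.

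**Theorem 2 (Resources under sparse actuation).** *There are $c,C>0$, depending only on $d$, such that the following statements hold for generic $v$ on every torus that is large enough relative to the mask.*

(a) *A mask is infeasible unless*
$$\kappa\ge\ell,\qquad \bar\kappa\ge c\,\ell^d,\qquad T\ge\ell^d-1 .$$

(b) *Some mask with $\kappa,\bar\kappa,T\le C\ell^d$ is feasible.*

(c) *Some mask with $\kappa\le C\ell\log(2\ell)$ and $\bar\kappa,T\le C\ell^d\log(2\ell)$ is feasible.*

The proof is in Appendices A.3–A.5. On a planar mesh, the smallest region to which a disturbance can be confined has radius of order $\ell^2$, much larger than the actuator spacing. Fully actuated walls with the same actuator density would enclose cells of the same order of size. In this sense, scattering the actuators costs only a constant factor.

Part (c) shows that communication across the whole region need not be fast. Messages may travel at the speed of the plant, given a head start of $O(\ell\log 2\ell)$ hops.

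## 5 Near-optimality of exact localized SLS

The cost of a response is
$$\tfrac12\sum_{t\ge0}\big(x(t)^{\mathsf T}\mathbf Qx(t)+u(t)^{\mathsf T}\mathbf Ru(t)\big).$$
Summing over sources and dividing by $N$ gives the cost per node. Write $J_N^\star$ for its centralized minimum and $J_\theta^{\rm loc}$ for its minimum under the mask $\theta$. We keep the regularity hypotheses of [1].

**Assumption 2 (Uniform regularity).** The graph family has subexponential growth. The weights $\mathbf Q\succeq0$ and $\mathbf R\succeq\gamma I$ have range $r_0$. There are gains $K_s,L_s$ such that $A,B,\mathbf Q,\mathbf R,K_s,L_s$ have norm at most $L_0$ and
$$\|(A-BK_s)^t\|,\ \|(A-L_s\mathbf Q^{1/2})^t\|\le L_0\alpha^t\qquad(t\ge0).$$
The constants $\gamma>0$, $L_0$ and $\alpha<1$ are common to the family.

Localized responses can be large near the exceptional set of Theorem 1. A random model quantifies how often this happens.

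**Assumption 3 (Random plant).** Each node carries a bounded number of random parameters, including the $v_i$ of its states. All parameters are independent, lie in $[-L_0,L_0]$, and have densities at most $1/\sigma$, where $\sigma\in(0,1]$. Each entry of $A_0$ and $B$ is a polynomial from a fixed finite list, evaluated at parameters other than the $v_i$ that lie within distance $r_0$ of its row. The entries that are not identically zero make the plant $\ell$-accessible.

One example is a plant built from finitely many coefficient values, with independent noise of width $\sigma$ on the diagonal. Another is any bounded $\ell$-accessible plant whose diagonal and nonzero entries all receive such noise.

Let $\mu_j(\varepsilon)$ be the least $\mu$ such that source $j$ has a response obeying $(\mu,\mu,\mu)$ whose cost is within $\varepsilon/d_{\rm blk}$ of the centralized cost for that source. Using these responses for all sources gives an exactly localized controller with loss at most $\varepsilon$ per node.

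**Theorem 3 (Exact localized SLS without a deadbeat gain).** *Let Assumption 3 hold, and let Assumption 2 hold almost surely. There are $C<\infty$ and $\rho\in(0,1)$, independent of $N$ and $\sigma$, with the following properties.*

(a) *For all sources $j$, all $\varepsilon\in(0,1)$ and all $h\ge0$,*
$$\mathbb P\Big(\mu_j(\varepsilon)>C\log\frac{2}{\sigma\varepsilon}+h\Big)\le e^{-h/C}.$$

(b) *With positive probability, every mask with $\min\{\kappa,T\}\ge C$ is feasible and satisfies*
$$0\le J_\theta^{\rm loc}-J_N^\star\le C\sigma^{-C}\rho^{\min\{\kappa,T\}}.$$

The proof is in Appendix A.6. Part (a) describes typical plants and lets the mask depend on the source. Part (b) provides plants on which one mask serves all sources.

**Corollary 1 (Resources independent of network size).**

(a) *Under the hypotheses of Theorem 3, suppose $b(r)\le C(1+r)^D$. Almost surely there is an exactly localized controller with loss at most $\varepsilon$ per node. Its expected numbers of communication partners and filter taps per node are $O(\log^D(2/\sigma\varepsilon))$ and $O(\log^{D+1}(2/\sigma\varepsilon))$.*

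(b) *Let an $\ell$-accessible plant satisfy Assumption 2. For every sufficiently small $\sigma$, with a threshold independent of $N$, changing its diagonal and nonzero entries by at most $\sigma$ yields a plant that satisfies the conclusion of Theorem 3(b).*

## 6 Conclusion

For generic plants on graphs that do not branch, bounded distance from the inputs is exactly what localization requires. Under the usual regularity hypotheses, and after a small random perturbation, it also gives near-centralized LQR performance with logarithmic resources.

Three limitations remain. The results do not decide feasibility for a given exceptional plant, such as one with exact symmetries. The constants in Theorem 3 are not estimated, and the required gains may grow rapidly with the actuator spacing. We also do not know whether the logarithms in Theorem 2(c) are necessary.

## Appendix A. Auxiliary Facts and Proofs

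### A.1 Excursions and reachable states

We use three standard facts.

**(F1)** Treat the $v_i$ as indeterminates and put $\mathbb K=\mathbb R(v)$. A finite linear system with coefficients in $\mathbb R[v]$ that is solvable over $\mathbb K$ is solvable for generic $v$. Otherwise it is unsolvable for generic $v$.

**(F2)** A matrix with at most $\beta$ nonzero entries per column has at most $\beta\cdot\operatorname{rank}$ nonzero rows. Indeed, a basis of columns meets every nonzero row.

**(F3)** If $Y$ contains at most half the sites of a $d$-dimensional lattice cube, then at least $|Y|^{1-1/d}$ edges of the cube join $Y$ to its complement [18].

By (F1) we may decide feasibility over $\mathbb K$. Put
$$M=[\,zI-A\ \ -B\,].$$
Let $\Omega$ be a set of coordinates, and let $\partial\Omega$ be the set of states outside $\Omega$ that receive an arc from $\Omega$.

An *excursion in $\Omega$* is a vector $\varphi\in\mathbb K(z)^\Omega$ with $M_\Omega\varphi=0$. After clearing denominators, it represents a trajectory from rest to rest inside $\Omega$. It *touches* the coordinates in its support.

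A state $i$ is *$n$-reachable in $\Omega$* if $e_i=M_\Omega\xi$ for some $\xi\in\mathbb K[z]^\Omega$ of degree less than $n$. Write $\xi=\sum_t\xi_tz^t$ and compare coefficients. The equation says exactly that $-\xi_{n-1},\dots,-\xi_0$ is a trajectory in $\Omega$ that starts at $x=0$ and produces the state $e_i$ after $n$ steps.

**Lemma 1 (Reachability gives localization).** *If $i\in\Omega$ is $n$-reachable in $\Omega$ for some $n$, then it is $|\Omega|$-reachable in $\Omega$. If every state $i$ is $n$-reachable in $\mathcal B(i,r)$, then the plant is $(r+nr_0,\,n)$-localizable for generic $v$.*

*Proof.* The states supported in $\Omega$ that can be produced from rest in $t$ steps within $\Omega$ form a subspace. These subspaces increase with $t$, and each determines the next. They therefore stabilize within $|\Omega|$ steps.

For the second claim, let $e_j$ evolve freely for $n$ steps. The resulting state $A^ne_j$ is supported in $\mathcal B(j,nr_0)$. Add the linear combination of reaching trajectories that produces $-A^ne_j$ at time $n$. ∎

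**Lemma 2 (Differentiating an excursion).** *Let $\varphi$ be an excursion in $\Omega$, and write $\partial_i=\partial/\partial v_i$. For every state $i$,*
$$M_\Omega\,\partial_i\varphi=\varphi_i\,e_i .\tag{1}$$
*Every state touched by $\varphi$ is $|\Omega|$-reachable in $\Omega$.*

*Proof.* Differentiate $M_\Omega\varphi=0$ to obtain (1). Note that $\partial_i\varphi$ is supported in $\Omega'=\operatorname{supp}\varphi$. If $\varphi$ is polynomial in $z$, differentiation does not raise its degree.

Let $i\in\Omega'$ be a state. By (1), $e_i$ lies in the image of $M_{\Omega'}$ over $\mathbb K(z)$. Fix any state $k$. If $k\in\Omega'$, then column $k$ is a combination of the other columns of $M_{\Omega'}$, since $\varphi_k\neq0$. So in all cases $e_i$ lies in the image of $M_{\Omega'\setminus\{k\}}$.

Put $s_l=z-v_l$. The entries of $M_{\Omega'\setminus\{k\}}$ are real polynomials in the $s_l$ with $l\ne k$. Solvability of a linear system is unchanged by field extension. Hence there are a nonzero polynomial $p_k$ in these variables and a polynomial vector $\xi_k$ with
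$$M_\Omega\xi_k=p_ke_i.$$

A common factor of all the $p_k$ in $\mathbb R[s,z]=\mathbb R[v,z]$ involves neither $z$ nor any $s_k$, so it is constant. By Gauss's lemma the $p_k$ are coprime in $\mathbb K[z]$. Choose $g_k\in\mathbb K[z]$ with $\sum_kg_kp_k=1$. Then $e_i=M_\Omega\sum_kg_k\xi_k$, and Lemma 1 bounds the degree. ∎

**Lemma 3 (Untouched states).** *Let $W$ be the set of states touched by no excursion in $\Omega_0$. For every $\Omega\subseteq\Omega_0$,*
$$\operatorname{rank}M[W,\Omega\setminus W]\le|W\cap\partial\Omega|.$$

*Proof.* Suppose $\xi\in\mathbb K(z)^\Omega$ and $M[W,\Omega]\xi=0$. Then $M_\Omega\xi$ is a combination of vectors $e_i$ with $i\notin W$. By (1), each such $e_i$ is the image of a vector supported in $\Omega_0\setminus W$. Subtracting these vectors from $\xi$ gives an excursion in $\Omega_0$ that agrees with $\xi$ on $W$. Thus $\xi$ vanishes on $W$.

The matrices $M[W,\Omega]$ and $M[W,\Omega\setminus W]$ therefore have equal nullity, so
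$$\operatorname{rank}M[W,\Omega]=|W\cap\Omega|+\operatorname{rank}M[W,\Omega\setminus W].$$
The matrix on the left has at most $|W\cap\Omega|+|W\cap\partial\Omega|$ nonzero rows. ∎

### A.2 Proof of Theorem 1

*Part (a).* Suppose no path of at most $T+1$ arcs leads from an input to $j$. Then row $j$ of $A^tB$ vanishes for $t\le T$. Every response to $j$ therefore has $x_j(T+1)=(A^{T+1})_{jj}$. This is a monic polynomial of degree $T+1$ in $v_j$, so it vanishes only on a null set.

*Part (b).* Write $F^{+a}$ for the set of coordinates within distance $a$ of $F$. Put $k=\ell r_0$ and $\eta=1/(b(k)b(r_0))$. Choose $q$ with $(1+\eta)^q\ge3$, and put $L=q(k+r_0)$. Choose a depth $h$ at which the map in Definition 2 does not exist for the constant $\max\{L,d_{\rm blk}\}$.

Fix a state $j$, let $\Omega_0=\mathcal B(j,hL)$, and define $W$ as in Lemma 3. We claim that $j\notin W$.

Let $F\subseteq W$ satisfy $\Omega:=F^{+k}\subseteq\Omega_0$. For each $i\in F$, take a path of at most $\ell$ arcs from an input to $i$. The path lies in $\Omega$ and starts outside $W$. Its first state in $W$ indexes a nonzero row of $M[W,\Omega\setminus W]$. Each row arises in this way from at most $b(k)$ elements of $F$.

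By (F2), the rank of this matrix is at least $\eta|F|$. Lemma 3 gives
$$|W\cap F^{+(k+r_0)}|\ge|F|+|W\cap\partial\Omega|\ge(1+\eta)|F|.$$
Iterating $q$ times,
$$|W\cap F^{+L}|\ge3|F|\qquad\text{for all }F\subseteq W\cap\mathcal B(j,(h-1)L).$$

By Hall's theorem, we can assign to each state of $W\cap\mathcal B(j,(h-1)L)$ three states of $W$ within distance $L$, with no state assigned twice. Keep two of the three, both different from $j$, and call them its children.

Every state has at most one parent, and $j$ has none. If $j\in W$, its descendants therefore form a complete binary tree of depth $h$ on distinct states. This contradicts the choice of $h$.

So $j$ is touched by an excursion in $\Omega_0$. By Lemma 2 it is $b(hL)$-reachable there. Lemma 1 completes the proof, with $r=hL+r_0b(hL)$ and $T=b(hL)$.

*Part (c).* Take the map of a tree of depth $h$ from Definition 2, and place one state for each tree vertex at its image. Give the root its own input. Give each non-leaf vertex $p$, with children $p_\pm$, an input $u_p$ at the same node, and set
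$$x_{p_\pm}(t+1)=v_{p_\pm}x_{p_\pm}(t)+x_p(t)\pm u_p(t).$$
Unused nodes receive an isolated actuated state. This plant is $1$-accessible and satisfies Assumption 1 with $r_0=L$ and $d_{\rm blk}=L+1$.

Adding the two equations shows that if both children vanish identically, then so does their parent. Every response to the root therefore involves at least $h+1$ states. For $h\ge b(r)$, it cannot be supported in a ball of radius $r$. ∎

### A.3 Proof of Theorem 2(a)

In Appendices A.3–A.5, put $m=\ell^d$; constants depend only on $d$. Tile the torus by cubes of side $\ell$, called *cells*, each with its actuator at a most central site. For a set $S$ of sites, $\partial S$ is its outer boundary and $\bar S=S\cup\partial S$.

*Horizon.* Feasibility puts the range of $A^{T+1}$ inside that of $[B,AB,\dots,A^TB]$. Generically $A$ is invertible, so $(T+1)N/m\ge N$.

*Immediate radius.* Let every lattice coordinate of $j$ equal $\lfloor\ell/2\rfloor$. Let $i$ lie $t=\bar\kappa+1$ steps from $j$ along the first axis. The shortest path from $j$ to $i$ is unique, so $(A^t)_{ij}\ne0$.

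Some input $u_a(\tau)$ must cancel this value at time $t$. This requires $\operatorname{dist}(a,j)\le\kappa+\tau$ and $\operatorname{dist}(a,i)\le t-1-\tau$. The two distances sum to at least $t+2(d-1)\lfloor\ell/2\rfloor$. Hence $\kappa\ge2\lfloor\ell/2\rfloor+1\ge\ell$.

*Footprint.* Suppose source $j$ has a finite response over $\mathbb K$ of radius $r=\bar\kappa$. Its transform is an excursion of the plant with one extra input at $j$.

Join two touched sites when their distance is at most two, and let $S$ be the component of $j$. Restrict the excursion to the states in $S$, the inputs in $\bar S$, and the extra input. The result is still an excursion. Let $a$ be the number of actuators in $\bar S$.

The corresponding $|S|+a+1$ columns of $M$ are dependent. By (1), their span contains $e_i$ for every $i\in S$. Therefore
$$|S|+\operatorname{rank}A[\partial S,S]\le|S|+a,$$
and (F2) gives
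$$|\partial S|\le2d\,a.\tag{2}$$

Take a site of $S$ with largest first lattice coordinate. The next site along that axis has exactly one neighbor in $S$, so it must be actuated. The same holds in the opposite direction. Thus the connected set $\bar S$ contains at least two actuators. Consequently it contains at least $\ell/2$ sites in the cell of each of its actuators.

At most $2|\bar S|/m$ cells are more than half filled by $\bar S$. For $\ell\ge2$, (F3) shows that every other cell whose actuator lies in $\bar S$ contains at least $(\ell/2)^{1/2}$ boundary edges of $\bar S$. There are at most $2d|\partial S|$ such edges in total. Counting along lines parallel to the first axis gives $|\bar S|\le(r+2)|\partial S|$.

Inserting these bounds in (2) yields
$$1\le 4d\,(r+2)/m+4d^2(2/\ell)^{1/2}.$$
Hence $r\ge cm$ for large $\ell$. For the remaining values of $\ell$, use $r\ge\kappa\ge\ell$ and decrease $c$. ∎

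### A.4 Proof of Theorem 2(b)

Given a set $W$ of sites, the *reduced plant* on $W$ has state set $W$ and treats the values at all other sites as inputs. Its matrix is
$$M^W=(zI-A)[W,\text{all sites}].$$
Lemmas 1–3 apply to it. The next lemma makes part of $W$ quickly reachable and leaves a remainder with small boundary.

**Lemma 4 (One round).** *Let $Q$ be a cube, let $n\ge1$, and put*
$$q=|W\cap\partial Q|+|W\cap Q|/n.$$
*There is $W'\subseteq W$ such that:*

(i) *every site of $W\setminus W'$ is $(2d+3)n$-reachable in $Q$ for the reduced plant;*

(ii) *at most $Cq$ lattice edges join $W'$ to $Q\setminus W'$.*

*Proof. Short excursions.* By Kronecker's theory of pencils [19], the kernel of $M^W_Q$ has a polynomial basis whose degrees sum to at most the rank of the coefficient of $z$. That rank is $|W\cap Q|$. So all but at most $|W\cap Q|/n$ basis vectors have degree at most $n$. Call these *short*.

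Let $S\subseteq W\cap Q$ be the set of states touched by short basis vectors, and put $W_1=W\setminus S$. Deleting the columns in $W_1$ lowers the nullity by at most $|W\cap Q|/n$. Also $\operatorname{rank}M^W_Q\le|W\cap Q|+|W\cap\partial Q|$. Therefore
$$\operatorname{rank}M^W_{Q\setminus W_1}\le\operatorname{rank}M^W_Q-|W_1\cap Q|+|W\cap Q|/n\le|S|+q.$$

By (1), the image of $M^W_{Q\setminus W_1}$ contains $e_i$ for all $i\in S$. Hence $\operatorname{rank}A[W_1,Q\setminus W_1]\le q$. Let $D$ be the set of sites of $Q\setminus W_1$ adjacent to $W_1$. By (F2), applied to the transpose, $|D|\le2dq$.

*The remainder.* Put $\Omega=Q\setminus(W_1\cup D)$. All nonzero rows of $M^W_\Omega$ lie in $S$. Let $W'$ be the set of states of the reduced plant touched by no excursion in $\Omega$. Then $W_1\subseteq W'$.

The states outside $\Omega$ that receive an arc from $\Omega$ lie in $S\setminus\Omega\subseteq D$. Lemma 3 therefore gives $\operatorname{rank}A[W',\Omega\setminus W']\le|D|$. By (F2), at most $(2d)^2|D|$ edges join $W'$ to $\Omega\setminus W'$. At most $2d|D|$ edges meet $D$. Since $Q\setminus W'\subseteq\Omega\cup D$, this proves (ii).

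*Degree bound.* Let $i\in W\setminus W'$. By Lemma 2, $e_i=M^W_\Omega\xi$ for some polynomial vector $\xi$. Put $n_1=(2d+2)n+1$. Let $y$ be a $\mathbb K$-linear functional on $\mathbb K[z]^W$ that vanishes on $M^W_Q\xi'$ whenever $\deg\xi'<n_1$. To prove (i), it suffices to show that $y(e_i)=0$.

For each $k\in S$, choose a short excursion $\varphi$ with $p_k:=\varphi_k\ne0$. By (1), $y(gp_ke_k)=0$ whenever $\deg g<n_1-n$. Define a functional on $\mathbb K[z]^S$ by
$$\tilde y(ge_k)=y\big((g\bmod p_k)e_k\big).$$
It agrees with $y$ in degrees at most $(2d+1)n$.

Fix $c\in\Omega$ and consider the functional $g\mapsto\tilde y(gM^We_c)$. Column $c$ has at most $2d+1$ nonzero rows. The functional vanishes on multiples of the product of the corresponding $p_k$, and this product has degree at most $(2d+1)n$. It also vanishes when $\deg g<(2d+1)n$, because $\tilde y$ then agrees with $y$. So it vanishes identically.

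It follows that $y(e_i)=\tilde y(e_i)=\tilde y(M^W_\Omega\xi)=0$. ∎

*Iteration.* Fix a site $i_0$, and let $Q_r$ be the cube of radius $r$ around it. Put $R=4K_0m$, where the integer $K_0$ is chosen below. We construct radii $R_s$, sets $W_s\subseteq Q_{R_s}$ and times $\tau_s$ with the following property:

> Every site of $Q_{R_s}\setminus W_s$ is $\tau_s$-reachable for the original plant, using the states and inputs in $Q_R$.

Start with $R_0=R$ and $\tau_0=1$, and let $W_0$ be the unactuated sites of $Q_R$. Write $V_s=|W_s|$.

Given an integer $n_s$, the pigeonhole principle provides $R_{s+1}\in[R_s-n_s,R_s-1]$ with $|W_s\cap\partial Q_{R_{s+1}}|\le V_s/n_s$. Apply Lemma 4 with $W=W_s$, $Q=Q_{R_{s+1}}$ and $n=n_s$. Set
$$W_{s+1}=W'\cap Q,\qquad\tau_{s+1}=\tau_s+(2d+3)n_s.$$

The property is preserved. For $i\in W_s\setminus W'$, Lemma 4(i) gives
$$(zI-A)\xi=e_i+\sum_{c\in\bar Q\setminus W_s}g_c(z)e_c,$$
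with $\xi$ supported in $Q$, $\deg\xi<(2d+3)n_s$ and $\deg g_c\le(2d+3)n_s$. Each $c$ in the sum is already $\tau_s$-reachable, so these terms can be subtracted.

By Lemma 4(ii), the number $E_{s+1}$ of edges inside $Q$ between $W_{s+1}$ and its complement satisfies
$$E_{s+1}\le CV_s/n_s.\tag{3}$$

Take $n_0=R/4$, so that $E_1\le CR^{d-1}$. Every cell contained in $Q$ that meets $W_1$ contains such an edge, because its actuator is not in $W_1$. The incomplete cells cover at most $C\ell R^{d-1}$ sites of $Q$. Hence
$$V_1\le CmR^{d-1}\le CR^d/K_0.$$

For $s\ge1$, as long as $V_s>0$, take $n_s=\lceil KV_s^{1/d}\rceil$. Suppose $R_{s+1}\ge R/2$. For large $K_0$, the set $W_{s+1}$ fills at most half of $Q_{R_{s+1}}$. Then (F3) and (3) give
$$V_{s+1}^{1-1/d}\le(C/K)\,V_s^{1-1/d}.$$
Fix $K$ so that $V_{s+1}\le V_s/2$. Then
$$\sum_{s\ge1}n_s\le CKV_1^{1/d}\le CKR\,K_0^{-1/d}.$$
Fix $K_0$ so that this is at most $R/4$. By induction, all radii stay at least $R/2$.

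The process ends with $W_s=\emptyset$ and $\tau_s\le CR$. So every site is $Cm$-reachable within distance $Cm$ of itself. Lemma 1 proves (b). ∎

### A.5 Proof of Theorem 2(c)

*Parameters.* By Appendix A.4, there is an even integer $C_2$ with the following property. For each site $i$, a trajectory from rest to $e_i$ and a finite response to $i$ both last at most $C_2m/2$ steps and stay at distance less than $C_2m/2$ from $i$.

Put $C_1=(2d+2)d+1$. Choose an integer $k=O(\log2\ell)$ with
$$2^k>C_2m(10dkm+1)^d,$$
and set $\Lambda=kC_1\ell$ and $\kappa=\Lambda+1$.

Fix a source $j$. Call a site *deep* if it lies in the cube of radius $\kappa+5dkm+1$ around $j$. Let $\Omega$ be the cube around $j$ whose radius $R$ is larger by $C_2m$. Put $h(i)=[\operatorname{dist}(i,j)-\kappa]_+$. This function changes by at most one along an edge.

Call a sequence $(x(t),u(t))_{t\ge0}$ over $\mathbb K$ *admissible* if it is supported in $\Omega$, and
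$$x_i(t)=0\ \text{ for }t\le h(i),\qquad u_a(t)=0\ \text{ for }t<h(a).$$
Its *forcing* at time $t$ is $x(t+1)-Ax(t)-Bu(t)$.

Let $n_i$ be the first time at which $x_i$ is nonzero in some unforced admissible sequence. Put $f_i=n_i-h(i)$. For deep $i$, start the trajectory to $e_i$ at time $h(i)+C_2m/2$, and continue with the finite response to $i$. This shows $f_i\le C_2m$. We will improve this to $f_i\le\Lambda$ near $j$.

*Absorbing forcing.* Differentiate with respect to $v_i$ an unforced admissible sequence with $x_i(n_i)\ne0$. The derivative has forcing $x_i(t)e_i$. Convolve it with the inverse of the formal power series $\sum_{\tau\ge0}x_i(n_i+\tau)\zeta^\tau$, and delay as needed. These operations preserve admissibility and the vanishing of each $x_l$ before time $n_l$. We obtain:

**(A)** For $t\ge n_i$, unit forcing at $(i,t)$ is produced by an admissible sequence with $x_l(\tau)=0$ for all $l$ and all $\tau<n_l$.

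Subtracting such sequences gives:

**(B)** If an admissible sequence is forced only at finitely many points $(i,t)$, all with $t\ge n_i$, then $x_l(\tau)=0$ for all $l$ and all $\tau<n_l$.

*A rank count.* Let $Q$ be a cube with $\bar Q$ deep, let $\lambda\ge0$ be an integer, and put $\phi_i=[f_i-\lambda]_+$. Take unknowns $x_i(t)$ for $i\in Q$ and $h(i)+\lambda<t\le\max_{l\in\bar Q}n_l$, with all other values zero. Impose the equations
$$x_i(t+1)=(Ax(t))_i\qquad\text{for unactuated }i\in\bar Q,\quad h(i)+\lambda\le t<n_i.$$
Let $H$ be the matrix of this system, with rows and columns labeled by pairs $(i,t)$. An unactuated site $i$ contributes $\phi_i$ rows.

The equations with $t<h(i)+\lambda$ hold automatically, and at actuated sites the input can absorb the residual. So (B) applies to every solution. It forces the $[\phi_i-1]_+$ unknowns at $i\in Q$ with $t<n_i$ to vanish. Hence
$$\operatorname{rank}H=\sum_{i\in Q}[\phi_i-1]_++\operatorname{rank}H',$$
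where $H'$ consists of the columns with $t\ge n_i$.

For each unactuated $i\in Q$ with $\phi_i\ge1$, pair the *last row* $(i,n_i-1)$ with the column $(i,n_i)$. Ordered by $n_i$, these pairs form a triangular block with unit diagonal.

Let $H''$ consist of the columns $(l,t)$ with $t>h(l)+\lambda+\phi_l$ and $t\ne n_i-1$ for every neighbor $i$ of $l$. These columns vanish in all last rows. So $\operatorname{rank}H'$ is at least the size of the triangular block plus $\operatorname{rank}H''$. Comparing $\operatorname{rank}H$ with the number of rows gives
$$\sum_{i\in\partial Q}\phi_i\ \ge\sum_{\text{actuated }a\in Q}[\phi_a-1]_++\operatorname{rank}H''.\tag{4}$$

If $i,l\in Q$ are neighbors and $i$ is unactuated, the columns of $H''$ at $l$ meet at least $\phi_i-\phi_l-(2d+2)$ rows at $i$. Each column of $H''$ has at most $2d$ nonzero entries.

In each cell contained in $Q$, follow a path of at most $d\ell$ edges from the actuator to a site that maximizes $\phi$. Sum the preceding bound along this path, and use (F2). The right side of (4) is then at least
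$$\frac1{2d}\sum_{\text{cells in }Q}\Big[\max_{\text{cell}}\phi-C_1\ell\Big]_+ .$$

*Growth.* Fix $i_0$ with $\operatorname{dist}(i_0,j)\le\kappa$. Let $Q_r$ be centered at $i_0$, and put $V(\lambda,r)=\sum_{i\in Q_r}[f_i-\lambda]_+$. The cells contained in $Q_r$ cover $Q_{r-\ell}$, so
$$V(\lambda,r+1)-V(\lambda,r)\ge\frac{V(\lambda+C_1\ell,\ r-\ell)}{2dm}.$$
Summing over $4dm$ consecutive radii gives $V(\lambda,r+5dm)\ge2V(\lambda+C_1\ell,r)$. After $k$ repetitions,
$$2^k[f_{i_0}-\Lambda]_+\le V(0,5dkm)\le C_2m(10dkm+1)^d<2^k.$$
Since $h(i_0)=0$ and $f_{i_0}$ is an integer, $n_{i_0}\le\Lambda$.

*The response.* Let $x(t)=A^te_j$ for $t\le\Lambda$, and $x(t)=0$ afterwards. Its only forcing is $-A^{\Lambda+1}e_j$ at time $\Lambda$, supported within distance $\kappa$ of $j$. Cancel it using (A). The result is a response supported in $\Omega$ and in the cone $\operatorname{dist}(\cdot,j)\le\kappa+t$.

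Follow this response until time $t_1=dR+2C_2m$. Cancel $x(t_1)$ by adding trajectories from rest that start no earlier than $t_1-C_2m$. They stay within distance $dR+C_2m$ of $j$, so they also lie in the cone. Set all later inputs to zero. The response has footprint and horizon $O(m\log2\ell)$, and (F1) applies. ∎

### A.6 Proofs of Theorem 3 and Corollary 1

Let $r,T_0$ be the radius and horizon given by Theorem 1(b). Let $\Gamma_i$ be the least $\ell_2$ norm of a response $\psi^i$ to source $i$ that obeys $(r,r,T_0)$. Note that $\Gamma_i\ge1$.

**Lemma 5 (Size of the local responses).** *For $\lambda\ge1$, $\ \mathbb P(\Gamma_i>\lambda)\le C\sigma^{-C}\lambda^{-c}$.*

*Proof.* The conditions on $\psi^i$ form a linear system of bounded size. Its coefficients are polynomials in a bounded number of parameters $\omega$, all within distance $r+2r_0$ of $i$. By Assumption 3, only finitely many such systems occur, up to relabeling.

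By Theorem 1(b) and Fubini's theorem, each system is solvable for almost every $\omega$. By (F1), it has a solution $q(\omega)/p(\omega)$, where $q$ is a polynomial vector and $p$ is a nonzero polynomial. Fix one solution for each system.

On the parameter cube, $\|q\|\le C$ and the joint density is at most $\sigma^{-C}$. For a fixed nonzero polynomial, the subset of a cube on which $|p|\le t$ has volume at most $Ct^c$ [20]. Take $t=C/\lambda$. ∎

Under Assumptions 1 and 2, Theorem 1 of [1] bounds the centralized optimal response $\xi^\star$ to source $j$ by
$$|\xi^\star_c(t)|\le C\rho_0^{\,t+c'[\operatorname{dist}(c,j)-r_0t]_+},$$
with uniform constants $\rho_0\in(0,1)$ and $c'>0$.

Let $\hat\xi$ be the restriction of $\xi^\star$ to $\mathcal B(j,\mu)$ and to times $t\le\mu$. Subexponential growth gives $\|\xi^\star-\hat\xi\|_1\le C\rho_1^\mu$ for some $\rho_1<1$. The residual
$$g(t)=A\hat x(t)+B\hat u(t)-\hat x(t+1)$$
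also satisfies $\|g\|_1\le C\rho_1^\mu$. It is supported in $\mathcal B(j,\mu+r_0)$ and at times $t\le\mu$.

Extend each $\psi^i$ by zero to negative times, and define
$$\xi=\hat\xi+\sum_{t,i}g_i(t)\,\psi^i(\,\cdot-t-1).$$
This is an exact response to $j$. Its radius and horizon are at most $\mu+\mu_0$, where $\mu_0=r+r_0+T_0+1$.

The response $\xi^\star$ minimizes a quadratic cost over the affine space of square-summable responses. The excess cost of $\xi$ therefore equals the cost of $\xi-\xi^\star$, which is at most
$$C\rho_1^{2\mu}\max_{i\in\mathcal B(j,\mu+r_0)}\Gamma_i^2.\tag{5}$$

*Proof of Theorem 3(a).* By (5), Lemma 5 and a union bound,
$$\mathbb P\big(\mu_j(\varepsilon)>\mu+\mu_0\big)\le C\,b(\mu+r_0)\,\sigma^{-C}\big(\rho_1^{2\mu}/\varepsilon\big)^{c}.$$
Since $b$ is subexponential, this gives the claim. ∎

*Proof of Theorem 3(b).* Each event $\{\Gamma_i>\lambda\}$ is independent of the collection of all the others except at most $D_0$ of them, where $D_0$ does not depend on $N$. By Lemma 5, a choice $\lambda=C\sigma^{-C}$ makes each probability at most $1/(e(D_0+1))$. The Lovász local lemma [21] then shows that, with positive probability, $\Gamma_i\le\lambda$ for all $i$.

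On this event, apply (5) with $\mu=\min\{\kappa,T\}-\mu_0$, sum over sources, and divide by $N$. ∎

*Proof of Corollary 1.* For (a), source $j$ uses at most $b(\mu_j)$ communication partners and $(\mu_j+1)b(\mu_j)$ taps. Theorem 3(a) bounds all moments of $\mu_j$, which gives the two expectations.

For (b), add independent uniform noise of width $\sigma$ to the diagonal and to the nonzero entries. Assumption 3 then holds. By locality, the perturbation has operator norm at most $C\sigma$. If $\|F^t\|\le L_0\alpha^t$, then $\|(F+E)^t\|\le L_0(\alpha+L_0\|E\|)^t$. Assumption 2 therefore persists for small $\sigma$, with adjusted constants. Apply Theorem 3(b). ∎
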